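# Quantum spikes in every dimension, and the sharp smoothing threshold for the Wonham filter

Claude

*Autonomous unpublished manuscript*

**Abstract.** A strongly monitored quantum system jumps between pointer states, and between jumps it shows instantaneous excursions called spikes. Their limit law was known only for two-level systems and other one-dimensional models. We prove that, in every finite dimension, the graph of the populations converges to a Markov chain decorated with explicit Poisson spikes along the edges of the simplex. We also determine exactly which lags remove the spikes from the fixed-lag smoother of a finite hidden Markov chain. This proves a conjectured threshold and identifies a Gaussian critical window.

## 1. Introduction

**Spikes in higher dimension.** Tilloy, Bauer and Bernard [2] described the spikes of a monitored qubit. They conjectured that spikes occur in every tightly monitored quantum system, and asked for their directions and distribution. The best previous results I know are these.

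- After [3, 4], Bernardin, Chetrite, Chhaibi, Najnudel and Pellegrini [5] proved Hausdorff convergence of graphs to a spike process for one-dimensional diffusions. Qubits with Poisson noise are treated in [6].
- In arbitrary dimension, Benoist et al. [7] proved convergence to a Markov chain, making [8] rigorous; see also [9]. They use the Meyer–Zheng topology, which erases spikes, and they describe the higher-dimensional problem as "still a challenge".

**Removing spikes by smoothing.** The classical Wonham filter also has spikes. Consider two hidden states, signal-to-noise ratio $\gamma^2$, and a smoother with lag $C\gamma^{-2}\log\gamma^2$. Bernardin, Chhaibi, Najnudel and Pellegrini [10] proved that the spikes persist if $C<2$, and that the smoother converges to the hidden chain in Skorokhod's $M_2$ topology if $C>8$. They conjectured that the threshold is $2$.

**What is new.** Theorem 1 proves the spike limit for the populations in the full generality of [7]. It also gives the limit of the whole density matrix for lossy detectors and for the ideal driven model of [2]. Theorem 2 proves the conjectured smoothing threshold, extends it to any number of states, and resolves the critical window.

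**Method.** In outline, our proof resembles the argument by which Basrak and Krizmanić [1, Section 2] proved $M_2$ convergence of heavy-tailed moving averages. That argument has three parts.

1. The Hausdorff distance between graphs ignores the order in which values are visited during a short time window.
2. With high probability, no window contains two large shocks.
3. A single shock keeps the path sandwiched in one segment.

Here a shock is the excitation of a rival pointer state. There are $O(1/x)$ windows in which the rivals reach total mass $x$, and each has probability $o(x)$ of producing two large rivals. Every spike is therefore one-dimensional. The smoother is then sandwiched between the current vertex and the filter.

## 2. Results

### The model

We use the model of [7]. Let $\mathcal S$ be the set of $N\times N$ density matrices, $N\ge2$, and let $E_{ij}$ be the matrix units. For $\alpha=0,1,2$, fix a Hermitian matrix $H^{(\alpha)}$, finitely many matrices $L_k^{(\alpha)}$, and efficiencies $\eta_k^{(\alpha)}\in[0,1]$. Omitting the superscript $\alpha$ on the right, put

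$$\mathcal L_\alpha\rho=-\mathrm i[H,\rho]+\sum_k\big(L_k\rho L_k^*-\tfrac12\{L_k^*L_k,\rho\}\big),$$

$$\sigma^{(\alpha)}_k(\rho)=\sqrt{\eta_k}\,\big(L_k\rho+\rho L_k^*-\operatorname{tr}(L_k\rho+\rho L_k^*)\rho\big).$$

With independent Brownian motions $W^{(\alpha)}$, the quantum trajectory solves

$$d\rho_t=(\mathcal L_0+\gamma\mathcal L_1+\gamma^2\mathcal L_2)\rho_t\,dt+\sum_{\alpha}\gamma^{\alpha/2}\sigma^{(\alpha)}(\rho_t)\cdot dW_t^{(\alpha)}.\tag{1}$$

This equation has a unique strong solution, which stays in $\mathcal S$ [11]. Write $d_{ki}=(L_k^{(2)})_{ii}$ and, from now on, $\eta_k=\eta_k^{(2)}$. We make exactly the two assumptions of [7]:

- $H^{(2)}$, all $L^{(2)}_k$ and all $L^{(1)}_k$ are diagonal.
- The vectors $h_i=(2\sqrt{\eta_k}\operatorname{Re}d_{ki})_k$ are pairwise distinct.

Then $\mathcal L_2E_{ij}=\mu_{ij}E_{ij}$, where $\mu_{ii}=0$ and $\operatorname{Re}\mu_{ij}=-\frac12\sum_k|d_{ki}-d_{kj}|^2<0$ for $i\ne j$. For $i\ne j$ set

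$$v_{ij}=|h_i-h_j|^2,\qquad \kappa_{ij}=\tfrac12\sum_k(1-\eta_k)|d_{ki}-d_{kj}|^2,$$

$$T_{ij}=\sum_k|(L_k^{(0)})_{ji}|^2+\frac{|H^{(1)}_{ij}|^2}{|\mu_{ij}|^2}\sum_k|d_{ki}-d_{kj}|^2 .\tag{2}$$

Let $\lambda_i=-T_{ii}=\sum_{j\neq i}T_{ij}$ and $\lambda=\max_i\lambda_i$. The *populations* $q_i(t)=\rho_{ii}(t)$ form a row vector $q_t$ in the simplex with vertices $e_1,\dots,e_N$.

The *collapse process* $r$ is the solution of

$$dr_s=\mathcal L_2r_s\,ds+\sigma^{(2)}(r_s)\cdot dB_s,\qquad r_0=\rho_0 .$$

Its diagonal $p$ converges to a vertex, which is $e_i$ with probability $q_i(0)$ (see Section 3).

### The limit

The completed graph of a càdlàg path $f$ is $\Gamma(f)=\bigcup_{t\in[0,1]}\{t\}\times[f(t-),f(t)]$. Any other finite horizon works in the same way. We compare compact sets by the Hausdorff distance $d_H$ built from the maximum-entry norm $\|\cdot\|$. Convergence of completed graphs to a completed graph is $M_2$ convergence.

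Let $\nu$ be the measure on $(0,1]$ with $\nu([y,1])=1/y$. It has density $y^{-2}$ on $(0,1)$ and a unit atom at $1$. For $i\ne j$, take Poisson processes $\mathcal P_{ij}$ of intensity $T_{ij}\,dt\,\nu(dy)$, independent of each other and of $r$.

Define a chain $\mathbf x$ starting from $e_{\mathbf x_0}=p_\infty$. A point $(t,y)\in\mathcal P_{ij}$ is *active* if $\mathbf x_{t-}=i$. At an active point with $y=1$, the chain jumps to $j$. An active point with $y<1$ is a *spike from $i$ to $j$*. Thus $\mathbf x$ has generator $T$. Put

$$\mathbb X=\Big(\{0\}\times\overline{\{p_s:s\ge0\}}\Big)\ \cup\ \Gamma(e_{\mathbf x})\ \cup\bigcup_{\text{spikes},\ t\le1}\{t\}\times[e_i,(1-y)e_i+ye_j].$$

This set is compact, since only finitely many spikes exceed any positive height.

**Theorem 1.** *Fix $\rho_0\in\mathcal S$ and let $\gamma\to\infty$.*

*(a) $\Gamma(q)$ converges in law to $\mathbb X$.*

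*(b) For every $t_0>0$, the third largest population tends to $0$ in probability, uniformly on $[t_0,1]$. So does every entry $\rho_{ij}$ with $\kappa_{ij}>0$.*

*(c) In the two cases below, $\Gamma(\rho)$ converges in law. The limit is obtained from $\mathbb X$ by replacing $p$ with $r$, each $e_i$ with $E_{ii}$, and each point $(1-y)e_i+ye_j$ of a jump or spike from $i$ to $j$ as follows.*

- *Lossy case: all $\kappa_{ij}>0$, as happens when all $\eta_k<1$. The point becomes $(1-y)E_{ii}+yE_{jj}$.*
- *Ideal case: $\rho_0$ is pure, the $L_k^{(2)}$ are Hermitian with $\eta_k=1$, and the only other nonzero operator is $H=H^{(1)}$. The point becomes the projector onto $\sqrt{1-y}\,e_i+\sqrt y\,\omega_{ij}e_j$, where $\omega_{ij}=-\mathrm iH_{ji}/|H_{ji}|$.*

In particular, spikes from $i$ to $j$ occur exactly when jumps from $i$ to $j$ can occur. They never populate a third state $k$, even if $h_k$ lies between $h_i$ and $h_j$.

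One limitation should be noted. If $\kappa_{ij}=0$ outside the ideal case, the theorem confines each spike to a $2\times2$ block and gives its diagonal, but does not identify its off-diagonal entry.

### Smoothing

Let $X$ be a Markov chain on $\{1,\dots,N\}$ with any generator $T$ and any initial law. Let $h_1,\dots,h_N$ be distinct vectors. We observe

$$Y_t=\gamma\int_0^th_{X_s}\,ds+B_t,$$

where $B$ is a Brownian motion independent of $X$. Let $(\mathcal Y_t)$ be the filtration of $Y$. The filter $q_i(t)=\mathbb P(X_t=i\mid\mathcal Y_t)$ solves Wonham's equation [12]

$$dq_i=(qT)_i\,dt+\gamma q_i(h_i-\bar h(q))\cdot dW,\qquad \bar h(q)=\sum_jq_jh_j,$$

with $W$ a $(\mathcal Y_t)$-Brownian motion. This is (1) for diagonal $\rho$: take the $L^{(0)}_k$ to be the matrices $\sqrt{T_{ij}}E_{ji}$ with efficiency $0$, take $d_{ki}=(h_i)_k/2$ with $\eta_k=1$, and set everything else to zero. So Theorem 1 applies to the filter.

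The smoother with lag $\delta=\delta_\gamma\ge0$ is $\pi_i(t)=\mathbb P(X_{t-\delta}=i\mid\mathcal Y_t)$, where $X_t=X_0$ for $t<0$. Put

$$\ell=\log\gamma^2,\qquad z_{ij}(\gamma)=\frac{v_{ij}\gamma^2\delta/2-\ell}{\sqrt{2\ell}},$$

and let $\Phi$ be the standard normal distribution function.

**Theorem 2.** *Let $\delta\to0$.*

*(a) Suppose $z_{ij}(\gamma)\to z_{ij}\in[-\infty,\infty]$ whenever $T_{ij}>0$. Then $(\Gamma(e_X),\Gamma(\pi))$ converges in law to $(\Gamma(e_{\mathbf x}),\mathbb X^z)$. Here $\mathbb X^z$ is obtained from $\mathbb X$ by keeping each spike from $i$ to $j$ independently with probability $1-\Phi(z_{ij})$.*

*(b) Suppose $X_0$ is deterministic and every state is reachable from it. Then $d_H(\Gamma(\pi),\Gamma(e_X))\to0$ in probability if and only if $z_{ij}(\gamma)\to+\infty$ for all pairs with $T_{ij}>0$.*

In the setting of [10], $v_{12}=1$ and $\delta=C\ell/\gamma^2$. All spikes survive if $C<2$, none survives if $C>2$, and each survives with probability $1/2$ if $C=2$.

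Below, "whp" means with probability tending to one as $\gamma\to\infty$. Positive constants $c,C$ do not depend on $\gamma$ or on the initial state.

## 3. A single window

Put $u(q)=1-\max_iq_i$. Positivity of $\rho\in\mathcal S$ gives

$$\|\rho-E_{ii}\|\le\sqrt{1-\rho_{ii}}.\tag{3}$$

The entries of the collapse process satisfy

$$dp_i=p_i(h_i-\bar h(p))\cdot dB,\qquad dr_{ij}=r_{ij}\Big(\mu_{ij}\,ds+\big(\tfrac{h_i+h_j}2-\bar h(p)+\mathrm i b_{ij}\big)\cdot dB\Big),$$

where $b_{ij}=(\sqrt{\eta_k}\operatorname{Im}(d_{ki}-d_{kj}))_k$. Each entry is therefore its initial value times a stochastic exponential. In particular, $p_i$ is a martingale that is either identically zero or always positive. Comparing the exponentials, and using $\operatorname{Re}\mu_{ij}+|b_{ij}|^2/2+v_{ij}/8=-\kappa_{ij}$, we get for $i\neq j$:

$$e^{v_{ij}s/8}\sqrt{p_i(s)p_j(s)}\ \text{ is a martingale},\qquad |r_{ij}(s)|\le e^{-\kappa_{ij}s}\sqrt{p_i(s)p_j(s)}.\tag{4}$$

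The function $\sqrt{p_ip_j}$ is a standard Lyapunov function for non-demolition measurement.

Since $u(p)\le\sum_{i<j}\sqrt{p_ip_j}$, we have $\mathbb Eu(p_S)\le Ce^{-cS}$. If $I$ indexes a largest coordinate of $p_S$, the maximal inequality gives

$$\mathbb P\Big(\sup_{s\ge S}(1-p_I(s))\ge y\Big)\le Ce^{-cS}/y.\tag{5}$$

So $p$ converges to a vertex, uniformly in probability over initial states. By (5) and Gronwall's lemma on $[0,S]$, the law of $p$ in $C([0,\infty])$ is continuous in $p_0$.

For $a\in(0,1)$, let $\mathcal B_a$ be the set of $\rho\in\mathcal S$ that have either three diagonal entries $\ge a$, or an entry $|\rho_{jk}|\ge a$ with $\kappa_{jk}>0$. On $\mathcal B_a$ we have $1-\rho_{ii}\ge a^2$ for every $i$.

**Lemma 3 (two rivals are rare).** *Let $m_a(x)$ be the supremum, over initial states with $u(p_0)\le x$, of the probability that $r$ ever visits $\mathcal B_a$. Then $m_a(x)=o(x)$ as $x\downarrow0$.*

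*Proof.* Suppose $p_i(0)\ge1-x$. The martingale $1-p_i$ has diffusion coefficient at most $C(1-p_i)$, so $\mathbb E(1-p_i(S))^2\le x^2e^{CS}$. By Doob's inequality, a visit before time $S$ has probability at most $x^2e^{CS}a^{-4}$.

Take $S$ so large that $e^{-\kappa_{jk}S}<a$ for every positive $\kappa_{jk}$. By (4), a visit after time $S$ requires $\sqrt{p_jp_k}\ge a$ for two distinct indices $j,k\ne i$. This supermartingale has mean at most $xe^{-cS}$ at time $S$. Hence

$$m_a(x)\le x^2e^{CS}a^{-4}+Cxe^{-cS}/a .$$

Divide by $x$, let $x\downarrow0$, and then let $S\to\infty$. ∎

The next lemma is the rate computation of [7, 8], written with the classical perturbed test function method.

**Lemma 4.** *There are linear maps $A_\gamma,A'_\gamma$ of norm $O(1/\gamma)$ such that*

$$q_t+A_\gamma\rho_t-\int_0^t(q_sT+A'_\gamma\rho_s)\,ds$$

*is a martingale.*

*Proof.* Let $P$ be the projection onto diagonal matrices, which we identify with row vectors. Define $GE_{ii}=0$ and $GE_{ij}=E_{ij}/\mu_{ij}$ for $i\neq j$. Then

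$$P\mathcal L_2=0,\qquad G\mathcal L_2=\mathrm{Id}-P,\qquad P\mathcal L_1P=0.$$

Set $K=P\mathcal L_0-P\mathcal L_1G\mathcal L_1$ and $A_\gamma=-\gamma^{-1}P\mathcal L_1G-\gamma^{-2}KG$. Expanding gives

$$(P+A_\gamma)(\mathcal L_0+\gamma\mathcal L_1+\gamma^2\mathcal L_2)=KP+O(1/\gamma).$$

For $j\ne i$,

$$(\mathcal L_0E_{ii})_{jj}=\sum_k|(L^{(0)}_k)_{ji}|^2,\qquad(\mathcal L_1G\mathcal L_1E_{ii})_{jj}=2|H^{(1)}_{ij}|^2\operatorname{Re}(1/\mu_{ij}).$$

Thus $(KE_{ii})_{jj}=T_{ij}$. Since $KE_{ii}$ has trace zero, $KP\rho=qT$. Now apply $P+A_\gamma$ to (1). ∎

Fix any window length $w=w_\gamma$ with $w\to0$ and $\gamma^2w\to\infty$.

**Lemma 5.** *Drive $r$ by $B_s=\gamma W^{(2)}_{s/\gamma^2}$. Then, uniformly in the common initial state,*

$$\sup_{s\ge0}\|\rho_{(s/\gamma^2)\wedge w}-r_s\|\to0\quad\text{in probability}.$$

*Proof.* The process $\rho_{s/\gamma^2}$ solves the equation for $r$ with an additional drift $O(\gamma^{-1})$ and additional noise coefficients $O(\gamma^{-1/2})$. The coefficients are Lipschitz on $\mathcal S$. Doob's inequality and Gronwall's lemma give

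$$\mathbb E\sup_{s\le S}\|\rho_{s/\gamma^2}-r_s\|^2\le C_S/\gamma .$$

With $I$ as in (5), it follows that $\mathbb E[1-q_I(S/\gamma^2)]\le Ce^{-cS}+o(1)$. By Lemma 4 and optional stopping, $1-q_I$ reaches $y$ during $[S/\gamma^2,w]$ with probability at most $(Ce^{-cS}+o(1))/y$.

Outside this event and the event in (5), both processes stay within $\sqrt y$ of $E_{II}$ for $s\ge S$, by (3). Let $\gamma\to\infty$, then $S\to\infty$, then $y\downarrow0$. ∎

Applying Lemma 5 at time $t-w$ gives

$$\sup_{\rho_0}\ \sup_{t\ge w}\ \mathbb Eu(q_t)\to0.\tag{6}$$

## 4. Proof of Theorem 1(a) and (b)

Fix a level $x\in(0,1/2)$.

**Lemma 6.** *Suppose the initial states tend to $E_{ii}$, and let $\tau=\inf\{t:q_i(t)\le1-x\}$. For $\beta>0$ and $j\ne i$,*

$$\mathbb Ee^{-\beta\tau}\to\frac{\lambda_i}{\lambda_i+\beta x},\qquad \mathbb E[e^{-\beta\tau}q_j(\tau)]\to\frac{xT_{ij}}{\lambda_i+\beta x}.$$

*Proof.* Lemma 4 and optional stopping give

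$$\mathbb E[e^{-\beta\tau}q_j(\tau)]=q_j(0)+\mathbb E\int_0^\tau e^{-\beta t}\big((q_tT)_j-\beta q_j(t)\big)dt+O(1/\gamma).$$

Before $\tau$ we have $\|q_t-e_i\|=u(q_t)$. By (6), we may replace $q_t$ with $e_i$ in the integral at a cost $o(1)$. With $\varphi=\mathbb Ee^{-\beta\tau}$, this gives

$$\mathbb E[e^{-\beta\tau}q_j(\tau)]=T_{ij}(1-\varphi)/\beta+o(1).$$

Summing over $j\ne i$ yields $x\varphi=\lambda_i(1-\varphi)/\beta+o(1)$. Both limits follow. ∎

The lemma holds for every deterministic sequence of initial states tending to $E_{ii}$. It therefore also holds conditionally for random initial states that tend to $E_{ii}$ in probability.

Define *windows* $[\tau_n,\bar\tau_n]$ by $\tau_0=0$ and

$$\bar\tau_n=\tau_n+w,\qquad I_n=\arg\max_iq_i(\bar\tau_n),\qquad \tau_{n+1}=\inf\{t\ge\bar\tau_n:q_{I_n}(t)\le1-x\}.$$

For $n\ge1$, define the rival and its height by

$$J_n=\arg\max_{j\ne I_{n-1}}q_j(\tau_n),\qquad M_n=\max_{[\tau_n,\bar\tau_n]}q_{J_n}.$$

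Ties are broken by the smallest index.

By Lemma 5 and the strong Markov property, $\rho_{\bar\tau_n}-E_{I_nI_n}\to0$ in probability on $\{\tau_n<\infty\}$. Lemma 6 then gives, for any sequence of initial states and any $t_1<\infty$,

$$\limsup_{\gamma}\mathbb P(\tau_n\le t_1)\le e^{t_1}\limsup_\gamma\mathbb Ee^{-\tau_n}\le e^{t_1}\Big(\frac{\lambda}{\lambda+x}\Big)^n.\tag{7}$$

In particular, the number of windows before $t_1$ is tight.

**Proposition 7 (one rival at a time).** *For all $a\in(0,1)$ and $t_1<\infty$, and any sequence of initial states, whp $\rho$ avoids $\mathcal B_a$ throughout $[w,t_1]$.*

*Proof.* Use windows at a level $x<\min(a^2,1/2)$. Between windows $u(q)\le x$, so $\rho\notin\mathcal B_a$ there. For each $n\ge1$, whp on $\{\tau_n\le t_1\}$ the $n$th window starts with $u(q)=x$. By Lemma 5, it then meets $\mathcal B_a$ with conditional probability at most $m_{a/2}(x)+o(1)$.

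Sum over $n\le n_0$, bound $\mathbb P(\tau_{n_0+1}\le t_1)$ by (7), and let $\gamma\to\infty$ and then $n_0\to\infty$. The upper limit of the probability of a visit is at most

$$e^{t_1}m_{a/2}(x)\sum_{n\ge1}\Big(\frac\lambda{\lambda+x}\Big)^n=e^{t_1}\lambda\,\frac{m_{a/2}(x)}x .$$

This tends to $0$ as $x\downarrow0$, by Lemma 3. ∎

This proves part (b). We next identify the law of the windows.

**Proposition 8.** *Consider the path in window $0$, the index $I_0$, and the list of $(\tau_n,J_n,M_n,I_n)$ for $n\ge1$ with $\tau_n\le1$. These converge jointly in law. The limit consists of $r$, the state $\mathbf x_0$, and the times, targets, heights and resulting states of the active points of height at least $x$ in $[0,1]$.*

*Moreover, in each such window with $n\geq1$, $q$ stays within $o_{\mathbb P}(1)$ of the edge $[e_{I_{n-1}},e_{J_n}]$.*

*Proof.* Window $0$ is covered by Lemma 5. By Proposition 7, on bounded time intervals,

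$$q(\tau_n)=(1-x)e_{I_{n-1}}+xe_{J_n}+o_{\mathbb P}(1).\tag{8}$$

Condition on the past at $\bar\tau_{n-1}$, with $I_{n-1}=i$. By Lemma 6 and (8), the conditional expectation of $e^{-\beta(\tau_n-\bar\tau_{n-1})}1_{\{J_n=j\}}$ tends to

$$\frac{T_{ij}/x}{\lambda_i/x+\beta}.$$

This is the law of the first of independent exponential clocks with rates $T_{ij}/x=T_{ij}\nu([x,1])$. If $\lambda_i=0$, no clock rings.

Next condition on the past at $\tau_n$, with $J_n=j$. By Lemma 5 and (8), the populations in the window converge to $p$ started from $(1-x)e_i+xe_j$. This process stays on $[e_i,e_j]$. Its coordinate $p_j$ is a continuous martingale that tends to $0$ or $1$ and never equals $1$ at a finite time.

As in [2], optional stopping shows that $M=\sup p_j$ satisfies $\mathbb P(M\ge y)=x/y$ for $x\le y\le1$. Also, $M=1$ exactly when $p_\infty=e_j$. So $M$ has the law of $\nu$ restricted to $[x,1]$ and normalised.

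Induction on $n$, with the tightness in (7), finishes the proof. The limit almost surely has no point at time $1$. ∎

*Proof of part (a).* Let $\mathbb X^{\gamma,x}$ be the union of the following sets, over $n$ with $\tau_n\le1$:

- the initial fibre $\{0\}\times q([0,w])$;
- the plateaus $[\tau_n,\tau_{n+1}\wedge1]\times\{e_{I_n}\}$;
- for $n\ge1$, the segments $\{\tau_n\}\times[e_{I_{n-1}},(1-M_n)e_{I_{n-1}}+M_ne_{J_n}]$.

This set is a continuous function of the data in Proposition 8. It therefore converges in law to $\mathbb X$ with the spikes of height less than $x$ deleted. That limit is within distance $x$ of $\mathbb X$.

Between windows, $q$ is within $x$ of the current vertex. Each window has length $o(1)$. In window $n\ge1$, $q$ stays near one edge, and by continuity $q_{J_n}$ takes every value between $x$ and its maximum $M_n$, up to $o_{\mathbb P}(1)$. Therefore

$$d_H(\Gamma(q),\mathbb X^{\gamma,x})\le x+o_{\mathbb P}(1).\tag{9}$$

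Let $\gamma\to\infty$ and then $x\downarrow0$, using the standard approximation theorem for weak convergence [13, Theorem 3.2]. ∎

## 5. Proof of Theorem 1(c)

In the lossy case, Proposition 7 shows that all off-diagonal entries vanish uniformly on $[w,1]$. Lemma 5 handles $[0,w]$, and the preceding proof applies.

In the ideal case, $\rho=\psi\psi^*/|\psi|^2$, where $\psi$ solves the linear form of (1) [11]:

$$d\psi_k=-\mathrm i\gamma(H\psi)_k\,dt+\psi_k\big(\tfrac\gamma2h_k\cdot dY-\tfrac{\gamma^2}8|h_k|^2dt\big),\qquad dY=dW^{(2)}+\gamma\bar h(q)\,dt.$$

Work in the setting of Lemma 6, up to time $\tau\wedge1$. Put $u=1-q_i$ and $\xi_k=\psi_k/\psi_i$ for $k\ne i$, so that $|\xi_k|^2\le2u$. Define

$$\Lambda^{ik}_t=\gamma(h_k-h_i)\cdot Y_t-\tfrac12\gamma^2(|h_k|^2-|h_i|^2)t.\tag{10}$$

The process $e^{-\Lambda^{ik}/2}\xi_k$ is $C^1$ in time, with derivative $e^{-\Lambda^{ik}/2}(-\mathrm i\gamma H_{ki}+O(\gamma\sqrt u))$. Also,

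$$dq_i=O(\gamma\sqrt u)\,dt+\gamma q_i(h_i-\bar h(q))\cdot dW^{(2)}.$$

Let $g:\mathbb C\to[0,\infty)$ be $C^1$ and positively homogeneous of degree $2\theta$, with $1/2<\theta\le1$. Apply Itô's formula to $q_ig(\xi_k)=q_ie^{\theta\Lambda^{ik}}g(e^{-\Lambda^{ik}/2}\xi_k)$, whose last factor is $C^1$ in time. The drift is

$$-\tfrac12\theta(1-\theta)\gamma^2v_{ik}\,q_ig(\xi_k)+\gamma q_i\,Dg(\xi_k)[-\mathrm iH_{ki}]+O(\gamma u^\theta).\tag{11}$$

First take $g(\xi)=|\xi|^{3/2}$ and sum over $k\ne i$. The resulting process is bounded, and its drift is at most

$$-c\gamma^2u^{3/4}+C\gamma u^{1/4}\le-\tfrac c2\gamma^2u^{3/4}+C'\gamma^{1/2}.$$

Hence $\mathbb E\int_0^{\tau\wedge1}u\,dt=O(\gamma^{-3/2})$.

Now suppose $T_{ij}>0$, so that $H_{ji}\ne0$. Take $k=j$ and $g(\xi)=\operatorname{dist}(\xi,\omega_{ij}\mathbb R_+)^2$. Then $\theta=1$ and $Dg[\omega_{ij}]\le0$, so the drift (11) is at most $C\gamma u$. It follows that

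$$\mathbb E\big[(q_ig(\xi_j))(\tau\wedge1)\big]\le q_j(0)+O(\gamma^{-1/2})\to0.$$

Together with (8), this shows that a window from $i$ with rival $j$ starts within $o_{\mathbb P}(1)$ of the projector onto $\sqrt{1-x}\,e_i+\sqrt x\,\omega_{ij}e_j$.

The collapse process multiplies the coordinates of $\psi$ by positive factors, so it preserves their phases. By Lemma 5, the whole window stays near the arc in the statement. By (3), the proof of part (a) now applies, with error $C\sqrt x$ in place of $x$. ∎

## 6. Proof of Theorem 2

Use the windows of the filter $q$ at level $x$, with $w=\delta+1/\gamma$. We consider only windows with $\tau_n\le1$. Their number is tight, and whp they all end before time $1$.

Let $(\mathcal G_t)$ be the filtration of $(X,B)$. We use the standard fact that $q_\tau$ is the conditional law of $X_\tau$ given $\mathcal Y_\tau$ at every finite $(\mathcal Y_t)$-stopping time.

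By the Kallianpur–Striebel formula [12], the conditional law of the path $X$ given $\mathcal Y_t$ is proportional to

$$\exp\Big(\gamma\int_0^th_{\chi_s}\cdot dY_s-\frac{\gamma^2}2\int_0^t|h_{\chi_s}|^2ds\Big)\,\mathbb P(X\in d\chi).\tag{12}$$

The integrals are finite sums. The number of jumps of $X$ in a bounded interval has all exponential moments, and $X$ has no fixed jump times. Dominated convergence therefore shows that $\pi$ is continuous.

**Transfer principle.** If $\mathbb P(\Omega_\gamma)\to1$, Doob's inequality gives

$$\zeta:=\sup_{t\in\mathbb Q_+}\mathbb P(\Omega_\gamma^c\mid\mathcal Y_t)\to0\quad\text{in probability}.$$

Suppose $O_t\in\mathcal Y_t$ and $A_t\cap O_t\cap\Omega_\gamma\subset A'_t$. Then on $O_t$,

$$\mathbb P(A_t\mid\mathcal Y_t)\le\mathbb P(A_t'\mid\mathcal Y_t)+\zeta,$$

simultaneously for all rational $t$. In each use below, the resulting estimate extends to all $t$ in the relevant interval by continuity.

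### Step 1. The windows find every hidden jump

Whp the following hold.

1. $X=I_n$ throughout $[\tau_n,\tau_n+2w]$.
2. $I_n\in\{I_{n-1},J_n\}$.
3. If $I_n\ne I_{n-1}$, then $X$ jumps exactly once in $(\tau_{n-1},\tau_n]$. It has no other jumps in $[0,1]$.

For the first claim, the probability of a jump within time $2w$ after a stopping time is at most $2\lambda w$. Moreover,

$$\mathbb P(X_{\bar\tau_n}\ne I_n,\ \tau_n\le1)=\mathbb E[u(q_{\bar\tau_n});\tau_n\le1]\to0.$$

The second claim follows from Proposition 8.

For the third, let $K_\gamma$ count the changes in the sequence $(I_n)$, and let $K$ count the jumps of $X$ in $[0,1]$. By the first claim, whp each change requires its own jump, so $K_\gamma\le K$. By Proposition 8, $K_\gamma$ converges in law to $K$. Thus $\mathbb E[e^{-K_\gamma}-e^{-K}]\to0$, which forces $K_\gamma=K$ whp.

### Step 2. The sandwich

On the event of Step 1, $X_{t-\delta}=X_t$ for $t\le w$. By transfer, $\pi=q+o_{\mathbb P}(1)$ uniformly in window $0$.

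Let $n\ge1$, $i=I_{n-1}$ and $j=J_n$. Since $\delta\le w$, the event $X_t=i$ implies $X_{t-\delta}=i$ for $t\in[\bar\tau_{n-1},\bar\tau_n\wedge1]$. This includes the final stretch, where $\tau_n>1$. In window $n$ we also have $X_{t-\delta}\in\{i,j\}$. Transfer gives the uniform bounds

$$\begin{aligned}\pi_i&\ge q_i-o_{\mathbb P}(1)&&\text{on }[\bar\tau_{n-1},\bar\tau_n\wedge1],\\ \pi_i+\pi_j&\ge1-o_{\mathbb P}(1)&&\text{on }[\tau_n,\bar\tau_n].\end{aligned}\tag{13}$$

So between windows, $\pi$ is within $x+o_{\mathbb P}(1)$ of the current vertex. In a window, $\pi_t$ is within $o_{\mathbb P}(1)$ of the segment $[e_i,q_t]$.

If $I_n=j$, then by continuity $\pi$ traverses the edge $[e_i,e_j]$, up to an error $x+o_{\mathbb P}(1)$. It remains to find the height of $\pi_j$ when $I_n=i$. We do this by studying true jumps and then applying transfer.

### Step 3. The detection delay

Fix $n\ge1$ and a pair with $T_{ij}>0$; other pairs occur with vanishing probability. Write $\sigma=\bar\tau_{n-1}$, $\tau=\tau_n$, $v=v_{ij}$, and $\Lambda=\Lambda^{ij}$ as in (10). Let $U$ be the first jump time of $X$ after $\sigma$, and put

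$$D=\{\tau\le1,\ I_{n-1}=i,\ I_n=j\}.$$

Extend $B$ to a two-sided Brownian motion. On $\{U<\infty\}$ define

$$V(s)=\tfrac v2|s|+\gamma(h_j-h_i)\cdot(B_{U+s/\gamma^2}-B_U),\qquad \Theta(y)=\inf\{s\ge0:V(s)=y\}.$$

By Step 1, whp on $D$ we have $\sigma+w\le U\le\tau$, and $V(s)=\Lambda_{U+s/\gamma^2}-\Lambda_U$ whenever $U+s/\gamma^2\in[\sigma,\tau]$.

If $U$ is replaced with the $m$th jump time of $X$, which is independent of $B$, then $V$ is $v|s|/2$ plus a two-sided Brownian motion of variance $v$. Since $X$ has finitely many jumps in $[0,1]$, the variables

$$\sup\{|s|:V(s)\le0\},\qquad\log\int_{-1}^0e^{-V},\qquad\log\int_{\mathbb R}e^{-V}\tag{14}$$

are tight on $\{U\le1\}$.

Also, $U$ is a $(\mathcal G_t)$-stopping time. So $(V(s))_{s\ge0}$ is a Brownian motion with drift $v/2$ and variance $v$, independent of $\mathcal G_U$. The central limit theorem for its passage times reads

$$\frac{v\Theta(\ell)/2-\ell}{\sqrt{2\ell}}\Rightarrow\mathcal N(0,1).\tag{15}$$

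For $t\ge\sigma$, consider two events for the hidden path on $[\sigma,t]$: it starts at $i$ and makes exactly one jump, to $j$; or it stays at $i$. By (12), the ratio of their conditional probabilities is the Shiryaev-type statistic

$$R_t=T_{ij}\int_\sigma^te^{\Lambda_t-\Lambda_y+(\lambda_i-\lambda_j)(t-y)}\,dy .$$

This identity holds pathwise for all deterministic starting times, so the observed time $\sigma$ may be substituted.

Suppose $I_{n-1}=i$ and $\sigma\le t\le\tau\wedge1$. On the event of Step 1, the two events coincide with $\{X_t=j\}$ and $\{X_t=i\}$. Since $q_i\ge1/2$ there, transfer gives

$$R_t=q_j(t)/q_i(t)+o_{\mathbb P}(1)$$

uniformly. Thus on $D$, whp $R\le2$ on $[\sigma,\tau]$, and $R_\tau=x/(1-x)+o_{\mathbb P}(1)$ by (8).

On the other hand, a change of variables in the integral, with (14) and $\gamma^2(U-\sigma)\ge1$, gives on $D$

$$\log R_{U+s/\gamma^2}=V(s)-\ell+O_{\mathbb P}(1),\qquad\text{uniformly for }0\le s\le A:=\gamma^2(\tau-U).$$

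Hence $V(A)\ge\ell-O_{\mathbb P}(1)$ and $\max_{[0,A]}V\le\ell+O_{\mathbb P}(1)$. So for a large constant $C$, outside an event of arbitrarily small probability, $\Theta(\ell-C)\le A\le\Theta(\ell+C)$. The difference between these bounds has a law independent of $\ell$. Therefore

$$\gamma^2(\tau-U)=\Theta(\ell)+O_{\mathbb P}(1)\quad\text{on }D.\tag{16}$$

In particular, $\tau-U\to0$ in probability on $D$.

### Step 4. Each spike is kept whole or erased

Let $\widehat U$ be the first minimiser of $\Lambda$ on $[\sigma,\tau]$, and put

$$F=1_{\{\tau-\widehat U>\delta\}}.$$

This flag is $\mathcal Y_\tau$-measurable. On $D$, whp $V(\gamma^2(\widehat U-U))\le0$, so $\gamma^2(\widehat U-U)=O_{\mathbb P}(1)$ by (14).

Let $b=\ell^{1/4}$. By (15), the probability that $|\Theta(\ell)-\gamma^2\delta|\le2b$ tends to $0$. With (16), this shows that whp on $D$,

$$F=1_{\{\Theta(\ell)>\gamma^2\delta\}}=1_{\{t-\delta\ge U\}}\qquad\text{for all }t\in[\tau,\tau+b/\gamma^2].\tag{17}$$

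If instead $I_{n-1}=I_n=i$, then $X_{t-\delta}=X_t=i$ for these $t$. So whp on $\{\tau\le1,I_{n-1}=i,J_n=j\}$, whether or not a true jump occurred,

$$1_{\{X_{t-\delta}=j\}}=F\,1_{\{X_t=j\}}\qquad\text{for all }t\in[\tau,\tau+b/\gamma^2].$$

By transfer, $\pi_j=Fq_j+o_{\mathbb P}(1)$ uniformly on this interval.

If $I_n=i$, then $q=e_i+o_{\mathbb P}(1)$ on the rest of the window, by Lemma 5 and (5). The same holds for $\pi$, by (13). Write $F_n$ for the flag of the pair $(I_{n-1},J_n)$. We have proved

$$\max_{[\tau_n,\bar\tau_n]}\pi_{J_n}=F_nM_n+o_{\mathbb P}(1)\qquad\text{when }I_n=I_{n-1}.\tag{18}$$

### Step 5. The law of the flags

Put $\vartheta=1-\Phi(z_{ij})$. Let $Z=Z_\gamma$ be $\mathcal Y_\sigma$-measurable, with $|Z|\le1$ and $Z=0$ unless $I_{n-1}=i$. Let $f$ be continuous with support in $[0,1)$. By (8) and the definition of the filter,

$$\begin{aligned}x\,\mathbb E[Zf(\tau)1_{\{J_n=j\}}(F-\vartheta)]&=\mathbb E[Zf(\tau)q_j(\tau)(F-\vartheta)]+o(1)\\&=\mathbb E[Zf(\tau)1_{\{X_\tau=j\}}(F-\vartheta)]+o(1).\end{aligned}$$

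By Step 1, the event $\{\tau\le1,I_{n-1}=i,X_\tau=j\}$ agrees whp both with $D$ and with

$$D'=\{I_{n-1}=i,\ U\le\tau\wedge1,\ X_U=j\}\in\mathcal G_U .$$

Use (16), (17) and the independence of $\Theta(\ell)$ from $\mathcal G_U$. The last expectation becomes

$$\mathbb E[Zf(U)1_{D'}]\,\big(\mathbb P(\Theta(\ell)>\gamma^2\delta)-\vartheta\big)+o(1),$$

where the probability refers to the drifted Brownian motion in (15). This tends to $0$ by (15).

So in the limit, given the earlier data, $\tau_n$ and $J_n=j$, the flag $F_n$ is Bernoulli with parameter $\vartheta$. Since $F_n$ is $\mathcal Y_{\tau_n}$-measurable, the conditional laws of the later steps in the proof of Proposition 8 are unchanged. That proposition therefore holds jointly with the flags, which become independent Bernoulli marks.

### Step 6. Conclusion

In $\mathbb X^{\gamma,x}$, replace $M_n$ with $F_nM_n$ whenever $I_n=I_{n-1}$. By Step 2 and (18), the resulting set is within $x+o_{\mathbb P}(1)$ of $\Gamma(\pi)$. By Step 5, it converges in law to $\mathbb X^z$ with the spikes of height less than $x$ deleted.

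By Step 1 and (16), its plateaus and jump segments together are within $o_{\mathbb P}(1)$ of $\Gamma(e_X)$. Letting $x\downarrow0$ proves the joint convergence in (a).

For (b), the initial fibre is a single point. If all the relevant $z_{ij}(\gamma)$ tend to $+\infty$, then $\mathbb X^z=\Gamma(e_{\mathbf x})$, and (a) gives convergence in probability.

Otherwise, pass to a subsequence along which all $z_{ij}(\gamma)$ converge in $[-\infty,\infty]$ and some pair with $T_{ij}>0$ has $z_{ij}<+\infty$. Since $i$ is reachable, $\mathbb X^z$ contains a spike with positive probability. On that event $d_H(\mathbb X^z,\Gamma(e_{\mathbf x}))>0$. By (a), $d_H(\Gamma(\pi),\Gamma(e_X))$ does not tend to zero in probability. ∎

## References

1. B. Basrak, D. Krizmanić, *A limit theorem for moving averages in the α-stable domain of attraction*, Stochastic Process. Appl. 124 (2014).
2. A. Tilloy, M. Bauer, D. Bernard, *Spikes in quantum trajectories*, Phys. Rev. A 92 (2015), 052111; arXiv:1510.01232.
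3. M. Bauer, D. Bernard, A. Tilloy, *Zooming in on quantum trajectories*, arXiv:1512.02861; M. Bauer, D. Bernard, *Stochastic spikes and strong noise limits of stochastic differential equations*, Ann. Henri Poincaré 19 (2018).
4. M. Kolb, M. Liesenfeld, *Stochastic spikes and Poisson approximation of one-dimensional stochastic differential equations with applications to continuously measured quantum systems*, Ann. Henri Poincaré 20 (2019).
5. C. Bernardin, R. Chetrite, R. Chhaibi, J. Najnudel, C. Pellegrini, *Spiking and collapsing in large noise limits of SDEs*, Ann. Appl. Probab. 33 (2023); arXiv:1810.05629.
6. A. Sherry, C. Bernardin, A. Dhar, A. Kundu, R. Chetrite, *Spikes in Poissonian quantum trajectories*, Phys. Rev. A 111 (2025), 042215.
7. T. Benoist, C. Bernardin, R. Chetrite, R. Chhaibi, J. Najnudel, C. Pellegrini, *Emergence of jumps in quantum trajectories via homogenization*, Comm. Math. Phys. 387 (2021); arXiv:2103.01916.
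8. M. Bauer, D. Bernard, A. Tilloy, *Computing the rates of measurement-induced quantum jumps*, J. Phys. A 48 (2015), 25FT02.
9. D. Faure, M. Rousset, *A general martingale approach to large noise homogenization*, arXiv:2304.09624.
10. C. Bernardin, R. Chhaibi, J. Najnudel, C. Pellegrini, *To spike or not to spike: the whims of the Wonham filter in the strong noise regime*, arXiv:2211.02032.
11. A. Barchielli, M. Gregoratti, *Quantum Trajectories and Measurements in Continuous Time*, Springer, 2009.
12. A. Bain, D. Crisan, *Fundamentals of Stochastic Filtering*, Springer, 2009.
13. P. Billingsley, *Convergence of Probability Measures*, 2nd ed., Wiley, 1999.
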